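\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{$F$-singularities under generic linkage: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an unmixed ideal of height $c$ in a polynomial ring of characteristic $p>0$, and let $J\subseteq S$ be a generic link of $I$. Ma, Page, R.G., Taylor and Zhang computed the parameter test submodule of $S/J$ when $I$ is reduced and has a reduction with at most $c+1$ generators. They also proved that $\fpt(J)\geq\fpt(I)$ when $I$ has a reduction with $c$ generators. We give a short proof of both results. An example shows that, in every characteristic, both can fail without the hypothesis on reductions.
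\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ that is perfect, or more generally $F$-finite, and let $R=k[x_1,\dots,x_n]$. Consider an ideal $I=(f_1,\dots,f_r)$ that is unmixed of height $c\geq1$, meaning that each of its associated primes has height $c$. Adjoin a $c\times r$ matrix of variables to obtain $S=R[u_{ij}]$, and put $g_i=\sum_j u_{ij}f_j$. The ideal $J=(g_1,\dots,g_c):IS$ is a \emph{generic link} of $I$, in the sense of Huneke and Ulrich \cite{HU85}, \cite{HU87}.

Chardin and Ulrich \cite{CU02} showed that rational and $F$-rational singularities pass from a complete intersection to its generic link. In characteristic zero, Niu \cite{Niu14} expressed the Grauert--Riemenschneider sheaf of the generic link of a reduced ideal through a multiplier ideal, and showed that the log canonical threshold does not drop. The counterpart in characteristic $p$ is the following theorem of Ma, Page, R.G., Taylor and Zhang. Our purpose is to give it a simpler proof.

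\begin{theorem}[{\cite[Theorem 1.2]{MPRTZ}}; Theorems \ref{thm:tau} and \ref{thm:fpt} below]\label{thm:main}
Let $I\subseteq R$ and $J\subseteq S$ be as above.
\begin{enumerate}
\item If $I$ is reduced and has a reduction with at most $c+1$ generators, then $\tau(\omega_{S/J})=\tau(I^c)\cdot(S/J)$ as submodules of $\omega_{S/J}=I\cdot(S/J)$.
\item If $I$ has a reduction with $c$ generators, then $\fpt_S(J)\geq\fpt_R(I)$, and $F$-purity of $(R,I^c)$ implies $F$-purity of $(S,J^c)$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the original one. It uses test elements to write both sides of (1) as sums over all iterates of Frobenius, and then expands $(g_1\cdots g_c)^{p^e-1}$. Many of the resulting multinomial coefficients vanish modulo $p$, and they are avoided by an inductive construction of exponent matrices \cite[Lemma 3.5]{MPRTZ}. The generators of the reduction have to be among the $f_j$, so both parts also need a comparison of the links attached to different generating sets \cite[Lemmas 3.4 and 4.1]{MPRTZ}.

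We need none of these steps. For (1) we work with $e=1$, where no multinomial coefficient vanishes. This shows, for every reduced $I$, that $\tau(\omega_{S/J})$ is extended from the smallest nonzero ideal $\sigma\subseteq R$ satisfying
\[
\Tr_R(I^{c(p-1)}\sigma)\subseteq\sigma .
\]
This condition is the first of the infinitely many that define $\tau(I^c)$. When $I$ has a reduction with $c+1$ generators, the pigeonhole principle gives $\sigma=\tau(I^c)$, by an argument in which the link plays no role. For the inequality in (2) we expand no powers at all, and specialize the $u_{ij}$ instead.

Several ingredients come from earlier work. From \cite{MPRTZ} we keep the description of $\omega_{S/J}$ and its trace, the regularity of $(S/J)_{f_j}$, and the extraction of a coefficient by the trace. The proof of Theorem \ref{thm:fpt}(1), including the choice of the $c$ largest exponents, is a shortened, global form of the proof of \cite[Theorem 4.3]{MPRTZ}. The pigeonhole identity is the one behind Skoda's theorem \cite[Proposition 2.25]{BMS08}. Hern\'andez, Teixeira and Witt \cite[Proposition 3.5 and Section 5]{HTW20} analyze powers of a generic linear combination one base $p$ digit at a time. Li \cite{Li22} applied their method to the thresholds of generic links, using the nonvanishing of the same multinomial coefficients as we do.

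Section \ref{sec:prelim} contains the definitions and three lemmas that do not involve linkage. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Sections \ref{sec:tau} and \ref{sec:fpt}. We close with Example \ref{ex:ramsey}, which is not part of the proof. It shows that the hypotheses on reductions cannot simply be removed, and gives a negative answer to \cite[Question 1.2]{Li22}.

\section{Trace maps and test ideals}\label{sec:prelim}

Throughout, $q=p^e$ and $\one=(1,\dots,1)$. Fix an additive map $\lambda\colon k\to k$ with $\lambda(a^pb)=a\lambda(b)$ and $\lambda(1)=1$; for perfect $k$ this is $a\mapsto a^{1/p}$. The \emph{trace} of $R$ is the additive map given by
\[
\Tr_R(ax^{\alpha})=\lambda(a)\,x^{(\alpha+\one)/p-\one}\qquad(a\in k),
\]
where a monomial with a non-integral exponent is read as $0$. The same formula defines $\Tr_S$. The $e$-fold composite $\Tr_R^e$ is surjective, satisfies $\Tr_R^e(b^qh)=b\Tr_R^e(h)$, and generates $\Hom_R(F^e_*R,R)$ over $F^e_*R$. In particular it takes ideals to ideals, and
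\begin{equation}\label{eq:trace}
\Tr_R^e(\fa^{[q]}\fb)=\fa\Tr_R^e(\fb),\qquad \fb=\Tr_R^e(\fb^{[q]})\subseteq\Tr_R^e(\fb).
\end{equation}
In terms of the trace, the usual definitions read as follows.

\begin{definition}[{\it cf.} \cite{Sch11}, \cite{TW04}, \cite{BMS08}, \cite{BST15}]\label{def:basic}
Let $I$ be a nonzero proper ideal of $R$ and $c$ a positive integer.
\begin{enumerate}
\item The \emph{test ideal} $\tau(I^c)$ is the smallest nonzero ideal $\fb$ with $\Tr_R^e(I^{c(q-1)}\fb)\subseteq\fb$ for all $e$.
\item The pair $(R,I^c)$ is \emph{$F$-pure} if for each maximal ideal $\fm$ we have $\Tr_R^e(I^{c(q-1)})\not\subseteq\fm$ for all $e\gg0$.
\item For real $t>0$ the test ideal is $\tau(I^t)=\Tr_R^e(I^{\lceil tq\rceil})$ for $e\gg0$ \cite[Definition 2.9 and Proposition 2.22]{BMS08}. The \emph{$F$-pure threshold} $\sup\{t:\tau(I^t)=R\}$ is therefore
\[
\fpt_R(I)=\lim_{e\to\infty}\nu_I(q)/q,\qquad\text{where }\ \nu_I(q)=\max\{m:\Tr_R^e(I^m)=R\}.
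\]
\item For an equidimensional $k$-algebra $B$ of finite type, the \emph{trace} $F_*\omega_B\to\omega_B$ is the $\omega_B$-dual of the Frobenius map. If $B$ is a domain, the \emph{parameter test submodule} $\tau(\omega_B)$ is the smallest nonzero submodule of $\omega_B$ that is stable under the trace.
\end{enumerate}
\end{definition}

The trace in (4) commutes with localization. Regular domains are $F$-rational, so they satisfy $\tau(\omega_B)=\omega_B$. The only property of a reduction $\fa\subseteq I$ that we use is the existence of an integer $s\geq0$ with
\begin{equation}\label{eq:red}
I^{s+m}\subseteq\fa^m\qquad\text{for all }m\geq0.
\end{equation}

For $h=\sum_\alpha h_\alpha u^\alpha\in S$ with $h_\alpha\in R$, let $C(h)$ be the ideal of $R$ generated by the $h_\alpha$.

\begin{lemma}[{\it cf.} {\cite[Proposition 2.5]{BMS08}}]\label{lem:content}
If $h\in S$ has degree less than $q$ in each $u_{ij}$, then $\Tr_S^e(hS)=\Tr_R^e(C(h))S$.
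\end{lemma}

\begin{proof}
For $b\in R$ we have $\Tr_S^e(bu^\alpha)=\Tr_R^e(b)\,u^{(\alpha+\one)/q-\one}$, which gives the inclusion $\subseteq$. The exponent vectors occurring in $h$ are distinct modulo $q$, so $\Tr_S^e(h\,b\,u^{(q-1)\one-\alpha})=\Tr_R^e(h_\alpha b)$ for each of them. This gives $\supseteq$.
\end{proof}

\begin{lemma}\label{lem:pigeon}
If $\fa$ has at most $d+1$ generators, then $\fa^{d(q-1)+qm}=\fa^{d(q-1)}(\fa^m)^{[q]}$ for all $m\geq0$.
\end{lemma}

\begin{proof}
A product of at least $d(q-1)+q=(d+1)(q-1)+1$ generators involves one of them $q$ times. Factor out such a $q$-th power $m$ times. The other inclusion is obvious.
\end{proof}

\begin{lemma}\label{lem:onestep}
Suppose that $I$ has a reduction $\fa$ with at most $c+1$ generators. Then every nonzero ideal $\fb$ with $\Tr_R(I^{c(p-1)}\fb)\subseteq\fb$ contains $\tau(I^c)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:pigeon} gives $\fa^{c(pq-1)}=\fa^{c(p-1)}(\fa^{c(q-1)})^{[p]}$. By \eqref{eq:trace},
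\[
\Tr_R^{e+1}(\fa^{c(pq-1)}\fb)=\Tr_R^{e}\bigl(\fa^{c(q-1)}\Tr_R(\fa^{c(p-1)}\fb)\bigr)\subseteq\Tr_R^e(\fa^{c(q-1)}\fb).
\]
Hence $\Tr_R^e(\fa^{c(q-1)}\fb)\subseteq\fb$ for all $e\geq0$. By \eqref{eq:red}, $\fb$ then contains the nonzero ideal
\[
\fc=\sum_{e\geq0}\Tr_R^e(I^{s+c(q-1)}\fb).
\]
By \eqref{eq:trace}, the operation $\Tr_R^{e'}(I^{c(p^{e'}-1)}\cdot-)$ carries the $e$-th summand into the $(e+e')$-th. So $\tau(I^c)\subseteq\fc$ by the definition of $\tau(I^c)$.
\end{proof}

\section{Parameter test submodules under generic linkage}\label{sec:tau}

This section proves Theorem \ref{thm:main}(1) by comparing two operators, one on $S$ and one on the ideals of $R$.

\begin{definition}\label{def:ops}
With $I$, $S$, $g_i$ and $J$ as in the introduction, put $L=(g_1,\dots,g_c)$ and $g=g_1\cdots g_c$. For $h\in S$ and an ideal $\fb\subseteq R$, set
\[
\Phi(h)=\Tr_S(g^{p-1}h),\qquad T(\fb)=\Tr_R(I^{c(p-1)}\fb).
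\]
An ideal is \emph{$\Phi$-stable}, or \emph{$T$-stable}, if it contains its image under that operator. For example, $L$ is $\Phi$-stable because $g^{p-1}L\subseteq L^{[p]}$, and $\tau(I^c)$ is $T$-stable by definition.
\end{definition}

\begin{remark}\label{rem:omega}
Let $I$ be reduced. We use the basic facts that $g_1,\dots,g_c$ is a regular sequence, $J$ is a prime of height $c$, $L:J=IS$, and $IS\cap J=L$ (see \cite[Proposition 2.6]{HU85}).

For the complete intersection $A=S/L$, the map induced by $\Phi$ generates $\Hom_A(F_*A,A)$ over $F_*A$ \cite[p.~465]{Fed83}. So it is the trace on $\omega_A=A$, up to a unit that has no effect on stable submodules. The surjection $A\to S/J$ commutes with Frobenius. Its dual, the inclusion
\[
\omega_{S/J}=\Hom_A(S/J,A)=IS/L\subseteq A,
\]
therefore commutes with the traces. Thus $\tau(\omega_{S/J})=M/L$, where $M$ is the smallest $\Phi$-stable ideal with $L\subsetneq M\subseteq IS$. Since $IS\cap J=L$, we may identify $IS/L$ with the ideal $I\cdot(S/J)$ of the domain $S/J$.
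\end{remark}

\begin{theorem}\label{thm:tau}
Assume that $I$ is reduced.
\begin{enumerate}
\item There is a smallest nonzero $T$-stable ideal $\sigma\subseteq R$. It lies in $I\cap\tau(I^c)$, and $\tau(\omega_{S/J})=\sigma\cdot(S/J)$.
\item If $I$ has a reduction with at most $c+1$ generators, then $\sigma=\tau(I^c)$, and so $\tau(\omega_{S/J})=\tau(I^c)\cdot(S/J)$.
\end{enumerate}
\end{theorem}

The proof rests on one identity, for which $I$ need not be reduced.

\begin{lemma}\label{lem:key}
For every ideal $\fb\subseteq R$ we have $\Phi(\fb S)=T(\fb)S$.
\end{lemma}

\begin{proof}
As $(p-1)!$ is a unit, the coefficients of $g_i^{p-1}$ are unit multiples of the monomials of degree $p-1$ in $f_1,\dots,f_r$, and all of these monomials occur. The $g_i$ involve disjoint sets of the variables $u_{ij}$. So for $b\in R$ the polynomial $bg^{p-1}$ has degree less than $p$ in each $u_{ij}$, and $C(bg^{p-1})=bI^{c(p-1)}$. Apply Lemma \ref{lem:content} with $e=1$, and sum over $b\in\fb$.
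\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
Take $M$ as in Remark \ref{rem:omega} and put $\sigma=M\cap R\subseteq I$. This ideal is $T$-stable, since Lemma \ref{lem:key} gives $T(\sigma)\subseteq\Phi(\sigma S)\subseteq M$.

To see that $\sigma\neq0$, we may assume $f_1\neq0$. After inverting $f_1$ we have $J=L$, and the equations $g_i=0$ can be solved for the $u_{i1}$. So $(S/J)_{f_1}\cong R_{f_1}[u_{ij}:j\geq2]$ is regular. The localization $(M/L)_{f_1}$ is a nonzero trace-stable submodule of its canonical module $(S/L)_{f_1}$, and hence is the whole module. Therefore $\sigma$ contains a power of $f_1$.

Now let $\fb$ be any nonzero $T$-stable ideal. Then $\fb\cap\sigma$ is nonzero and $T$-stable, so $(\fb\cap\sigma)S+L$ is $\Phi$-stable by Lemma \ref{lem:key}. It lies in $M$, and it differs from $L$ because $L\cap R=0$. By minimality,
\[
M=(\fb\cap\sigma)S+L.
\]
Setting all $u_{ij}=0$ gives $\sigma=\fb\cap\sigma$. Thus $\sigma\subseteq\fb$ and $M=\sigma S+L$. Since we may take $\fb=\tau(I^c)$, this proves (1). In the situation of (2), Lemma \ref{lem:onestep} gives the reverse inclusion $\tau(I^c)\subseteq\sigma$.
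\end{proof}

\section{$F$-pure thresholds under generic linkage}\label{sec:fpt}

Here $I$ need not be reduced. Theorem \ref{thm:main}(2) is the case $\ell=c$ of the next result, whose first part is \cite[Corollary 4.4(1)]{MPRTZ}.

\begin{theorem}\label{thm:fpt}
Suppose that $I$ has a reduction $\fa=(a_1,\dots,a_\ell)$, so that $\ell\geq c$.
\begin{enumerate}
\item $\fpt_S(J)\geq\frac{c}{\ell}\fpt_R(I)$.
\item If $\ell=c$ and $(R,I^c)$ is $F$-pure, then $(S,J^c)$ is $F$-pure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s$ be as in \eqref{eq:red}.

(1) Fix $q$ and put $m=\nu_I(q)-s$. It suffices to show that $\nu_J(q)\geq cm/\ell$. We may assume $m>0$. Then $\Tr_R^e(\fa^m)=R$, and we must prove that
\[
\fb=R\cap\Tr_S^e(J^{\lceil cm/\ell\rceil})
\]
is the unit ideal.

Call $\beta\in\{0,\dots,q-1\}^c$ \emph{admissible} if its sum $|\beta|$ is at least $cm/\ell$. Given any $b_1,\dots,b_c\in I$, we can substitute elements of $R$ for the $u_{ij}$ so that each $g_i$ becomes $b_i$. Hence $b_1^{\beta_1}\cdots b_c^{\beta_c}\in C(g_1^{\beta_1}\cdots g_c^{\beta_c})$. Since the $g_i$ lie in $J$, Lemma \ref{lem:content} gives
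\begin{equation}\label{eq:spec}
\Tr_R^e(b_1^{\beta_1}\cdots b_c^{\beta_c}R)\subseteq\fb\qquad\text{for all }b_1,\dots,b_c\in I\text{ and all admissible }\beta.
\end{equation}

Consider a generator $a^\alpha=a_1^{\alpha_1}\cdots a_\ell^{\alpha_\ell}$ of $\fa^m$. If some $\alpha_j\geq q$, then $\Tr_R^e(a^\alpha R)\subseteq I$. Otherwise the $c$ largest exponents form an admissible vector, and $\Tr_R^e(a^\alpha R)\subseteq\fb$ by \eqref{eq:spec}. Thus $I+\fb=R$. As $I\neq R$, the second case occurs, so an admissible $\beta$ exists. Taking all $b_i$ equal to one $b\in I$ in \eqref{eq:spec}, we get $b^{|\beta|}\in\fb$ by \eqref{eq:trace}. So $I\subseteq\sqrt{\fb}$, and hence $\fb=R$.

(2) For $q>s$, \eqref{eq:red} and Lemma \ref{lem:pigeon} give
\[
I^{c(pq-1)}\subseteq\fa^{(c-1)(q-1)+qc(p-1)}\subseteq(I^{c(p-1)})^{[q]},
\]
so $\Tr_R^{e+1}(I^{c(pq-1)})\subseteq T(R)$. By $F$-purity, no maximal ideal contains $T(R)$. Lemma \ref{lem:key} now yields $\Phi(S)=S$. Therefore $\Tr_S^e(g^{q-1}S)=\Phi^e(S)=S$ for every $e$. Since $g^{q-1}\in J^{c(q-1)}$, the pair $(S,J^c)$ is $F$-pure.
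\end{proof}

This completes the proof of Theorem \ref{thm:main}. We end by showing that some hypothesis on $I$ is needed in both of its parts.

\begin{example}\label{ex:ramsey}
For every $p$ there is an unmixed squarefree monomial ideal $I$ of height $5$ with
\[
\tau(\omega_{S/J})\subsetneq\tau(I^5)\cdot(S/J)\qquad\text{and}\qquad\fpt_S(J)<2\leq\fpt_R(I).
\]

Fix $q_0=p^{e_0}>20$. Let $x_1,\dots,x_n$ correspond to the edges of the complete graph $K_v$, and put $\fm=(x_1,\dots,x_n)$ and $y=x_1\cdots x_n$. The edges of each $5$-cycle generate a prime of height $5$; let $I$ be the intersection of these primes. Its minimal generators $f_j$ are squarefree monomials, and the edges not dividing a given $f_j$ form a graph without $5$-cycles.

Take $v$ large. By Ramsey's theorem \cite{Ram30}, $K_v$ is not a union of $5q_0$ graphs without $5$-cycles, so any $5q_0$ of the $f_j$ share a variable. By the Erd\H{o}s--Stone theorem \cite{ES46}, a subgraph without $5$-cycles has at most $(\frac12+o(1))n$ edges. Hence
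\begin{equation}\label{eq:ramsey}
I^m\subseteq(x_1^m,\dots,x_n^m)\ \text{ for }1\leq m\leq5q_0,\qquad \deg f_j\geq 9n/20\ \text{ for all }j.
\end{equation}

\emph{The pair $(R,I)$.} For each $2$-coloring of the vertices, the monochromatic edges meet every $5$-cycle, so their product lies in $I$. Multiplying over all colorings gives $y^{2^{v-1}}\in I^{2^v}$, so $y^m\in I^{2m-2^v}$ for large $m$. Since $\Tr_R^e(y^{q-1})=1$ and $\Tr_R^e(y^{3q-1})=y^2$, Definition \ref{def:basic}(3) gives $\fpt_R(I)\geq2$ and $y^2\in\tau(I^5)$.

\emph{The parameter test submodule.} The ideal $T^{e_0}(R)$ is nonzero and $T$-stable. By \eqref{eq:trace} and \eqref{eq:ramsey},
\[
\sigma\subseteq T^{e_0}(R)\subseteq\Tr_R^{e_0}(I^{5(q_0-1)})\subseteq(x_1^4,\dots,x_n^4).
\]
So $y^2\in I$ does not lie in $\sigma=M\cap R$, and its class in $\omega_{S/J}=IS/L$ is not in $\tau(\omega_{S/J})$.

\emph{The threshold of $J$.} The functors $\Ext^5_S(-,S)$ and $\Hom_S(-,S/L)$ agree on $S/L$-modules. Hence $J/L$ is the image of $\Ext_S^5(S/IS,S)\to\Ext_S^5(S/L,S)=S/L$. This map is computed by the composite
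\[
K_\bullet(g_1,\dots,g_5;S)\longrightarrow K_\bullet(f_1,\dots,f_r;R)\otimes_RS\longrightarrow P_\bullet\otimes_RS,
\]
where $K_\bullet$ denotes a Koszul complex, $P_\bullet$ is the Taylor resolution of $R/I$, and the second arrow comes from a graded comparison map over $R$. The basis of $P_5$ has degrees at most $n$, while that of $K_5(f_1,\dots,f_r;R)$ has degrees at least $9n/4$. Therefore $J\subseteq L+\fd S$, where $\fd=\fm^{\lceil5n/4\rceil}$. For $q=q_0q'$, Lemma \ref{lem:pigeon} and \eqref{eq:ramsey} give
\[
L^{q+4q'}\subseteq(L^{q_0})^{[q']}\subseteq\fm^{[q]}S,\qquad \fd^{\lceil4q/5\rceil}\subseteq\fm^{nq}\subseteq\fm^{[q]}.
\]
Thus $\nu_J(q)<q+4q'+\lceil4q/5\rceil$, and $\fpt_S(J)\leq1+4/q_0+4/5<2$.
\end{example}

\end{document}
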